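\documentclass[a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\meas}{\mathcal{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{assum}{Assumption}
\newtheorem{rmk}{Remark}

\title[Exact inhomogeneous steady states]{Exact spatially inhomogeneous steady states
  for Kac-like kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We construct exact non-negative stationary solutions, with non-zero heat flux,
  to nonlinear Boltzmann equations in one space and one velocity dimension.
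  The binary collisions are linear, with non-negative random coefficients.
  For a uniformly heated gas between two completely inelastic walls,
  we solve the boundary value problem at every Knudsen number.
  The density profile is explicit, and it depends neither on the collision law,
  nor on the collision frequency, nor on the heating.
  On the half-line, we obtain solutions that obey Fourier's law exactly, for arbitrarily large gradients.
  For these gases, the Fourier flow of Asmolov, Makashev and Nosik,
  which was found as a solution of moment equations, thus exists as a true velocity distribution.
  The temperature gradient lowers the Pareto exponent of the equilibrium from $p_*$ to $1+p_*/2$.
  In the proofs, the Gaussian mixtures of the homogeneous theory are replaced
  by mixtures of exchangeable bridges and of L\'evy processes,
  on which free transport acts as an additive coalescent and as a Burgers flow, respectively.
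\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stationary Boltzmann equation
\begin{align}
  \label{eq.b}
  v\,\partial_x f = \nu\big(Q_+[f,f]-\rho f\big) + D\,\partial_v^2 f
\end{align}
for a family of non-negative measures $f(x,\dd v)$ on the velocities $v\in\setR$.
The position $x$ ranges over an interval, and $\rho(x)=f(x,\setR)$ is the density.
The constant $\nu\ge0$ is an inverse Knudsen number, and $D\ge0$ is the strength of a heat bath.
The gain operator is given by
\begin{align}
  \label{eq.gain}
  \int\varphi(v')\,Q_+[\mu_1,\mu_2](\dd v') = \iint \E\big[\varphi(\ell v+rv_*)\big]\,\mu_1(\dd v)\,\mu_2(\dd v_*),
\end{align}
where the law of the random pair $(\ell,r)$ does not depend on the velocities.
We write $m_z=\E[\ell^z+r^z]$, and we always make the following hypothesis.
\begin{assum}
  \label{ass.1}
  The coefficients $\ell$ and $r$ are non-negative, and $m_2<\infty$.
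\end{assum}
This class contains the heated inelastic Maxwell gas \cite{BenKra,SanErn}
and the Kac-like models of \cite{BasLadMat}.
All our solutions have mean velocity zero. Their pressure, temperature and heat flux are therefore
\begin{align*}
  P=\int v^2f(x,\dd v), \qquad T=\frac P\rho, \qquad q=\frac12\int v^3f(x,\dd v).
\end{align*}

The spatially homogeneous theory of such models, which began with Kac \cite{Kac} and McKean \cite{McKean},
rests on the fact that linear collisions map Gaussians to mixtures of Gaussians.
The equilibrium is such a mixture, and its random variance is a fixed point of a smoothing transformation.
This is shown in \cite{BasLadMat} for scalar coefficients,
and by Bassetti and Matthes \cite{BasMat} for matrix coefficients.
Free transport destroys this structure: a mixture of centered Gaussians is even, so it carries no heat.

Few exact solutions are known once transport is present.
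Homoenergetic flows, see \cite{JamNotVel}, have uniform density and temperature.
For heat conduction, Asmolov, Makashev and Nosik \cite{AMN} discovered in 1979
that the moment equations of Maxwell molecules have a solution
with constant pressure and with $T^2$ linear in $x$, for which Fourier's law holds at any gradient.
This solution and its relatives are reviewed in \cite{Santos}, and an inelastic version is given in \cite{SanGarVeg}.
The moments are computed recursively.
The recursion does not show that they belong to a non-negative solution of the kinetic equation.
Distribution functions have been obtained for the BGK model \cite{KDSB,SBG,SBKD},
where the equation becomes linear once the hydrodynamic fields have been guessed.
We are not aware of such a result for an equation with binary collisions and continuous velocities.

Here we construct solutions of this kind for \eqref{eq.b}.
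The walls are completely inelastic: they stop every particle that hits them, and release it at rest.
For a single randomly accelerated particle, such walls are studied in \cite{BertoinLangevin}; see also \cite{BurKot}.
Precisely, we say that $f$ has a \emph{cold wall} at the left end point $x=0$ if
\begin{align}
  \label{eq.wall}
  \int v\,f(x,\dd v)=0 \quad\text{for all $x$},
  \qquad\text{and}\qquad
  \lim_{x\downarrow0}\int_{v\ge0}v^2f(x,\dd v)=0.
\end{align}
So no mass crosses the wall, and the particles leaving it carry no momentum.
At a right end point, $v\ge0$ is replaced by $v\le0$.

Our first result requires no conservation law and no small parameter.
\begin{thm}
  \label{thm.slab}
  Let Assumption \ref{ass.1} hold, and let $\nu\ge0$ and $D>0$ be arbitrary.
  Then \eqref{eq.b} has a solution of unit mass on $(0,1)$, with cold walls at both ends, whose density is
  \begin{align}
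    \label{eq.universal}
    \rho(x)=\frac1{6s(1-s)}, \qquad\text{where $s\in(0,1)$ is given by}\quad x=3s^2-2s^3 .
  \end{align}
  The pressure is a constant $P\in(0,\infty)$, and
  \begin{align}
    \label{eq.fields}
    T=6P\,s(1-s), \qquad q=\Big(D-\frac\nu2(1-m_2)P\Big)\Big(s-\frac12\Big).
  \end{align}
  The first factor in $q$ is positive, so $q=-\lambda T\partial_xT$ with a constant $\lambda>0$.
  Finally,
  \begin{align}
    \label{eq.mix}
    f(x,\cdot)=\rho(x)\,\law\Big(\sum_{i\ge1}b_i\big(s-\indi_{U_i\le s}\big)\Big),
  \end{align}
  where $(b_i)$ is a non-negative random sequence, not depending on $x$, with $\E\sum_ib_i^2=6P$,
  and the $U_i$ are i.i.d.\ uniform on $(0,1)$ and independent of $(b_i)$.
\end{thm}
The profile \eqref{eq.universal} is the same for all values of $\nu$ and $D$ and for all collision laws.
In particular, it is the same with and without collisions.

For the second result, we need the usual condition for the existence of a homogeneous equilibrium.
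\begin{assum}
  \label{ass.2}
  One has $m_2\le1$, and $m_p<1$ for some $p>2$.
\end{assum}
For $m_2=1$, this is the one-dimensional form of the hypotheses of \cite{BasMat}.
Under Assumption \ref{ass.2}, the homogeneous equation $\mu=Q_+[\mu,\mu]+\frac12(1-m_2)\partial_v^2\mu$
has a solution $\mu_\infty$ of unit variance which is a scale mixture of Gaussians.
We recall its construction in Section \ref{sct.tree}.
\begin{thm}
  \label{thm.fourier}
  Let Assumptions \ref{ass.1} and \ref{ass.2} hold, let $\nu=1$,
  and let $P>0$ and $D\ge0$ satisfy the energy balance $2D=(1-m_2)P$.
  For every $\gamma>0$, equation \eqref{eq.b} has a solution on $(0,\infty)$, with a cold wall at $x=0$,
  with constant pressure $P$, and with temperature
  \begin{align*}
    T(x)=\sqrt{2\gamma Px}.
  \end{align*}
  The velocity distribution $f(x,\cdot)/\rho(x)$ is a mixture of infinitely divisible laws,
  and it has the following properties.
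  \begin{itemize}
  \item[(i)] Rescaled to unit variance, it converges weakly to $\mu_\infty$ as $x\to\infty$.
  \item[(ii)] For every real $k>2$ and every $x>0$,
    \begin{align*}
      \int|v|^kf(x,\dd v)<\infty \quad\Longleftrightarrow\quad \int|v|^{2k-2}\mu_\infty(\dd v)<\infty .
    \end{align*}
  \item[(iii)] If $m_4<1$, then Fourier's law holds exactly, at every $x>0$ and for every $\gamma>0$:
    \begin{align}
      \label{eq.fourier}
      q=-\lambda\,T\,\partial_xT, \qquad \lambda=\frac{3\big(\E[\ell^2r^2]+1-m_2\big)}{(1-m_3)(1-m_4)} .
    \end{align}
  \end{itemize}
\end{thm}
This is the flow of \cite{AMN} for the gases considered here.
Its local Knudsen number $\partial_xT/(\rho\sqrt T)=\gamma/\sqrt T$ takes every positive value.
By (ii), if $\mu_\infty$ has Pareto exponent $p_*$,
meaning that its finite moments are those of order less than $p_*$,
then $f(x,\cdot)$ has exponent $1+p_*/2$, however small the gradient is.

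Apart from these results, we prove in Theorem \ref{thm.converge}
that the Fourier flow attracts an infinite-dimensional family of exact transient solutions
of the equation with unit collision frequency.

The results have two limitations.
First, we do not prove uniqueness for the boundary value problems.
Second, the proofs use in an essential way that two particles moving to the left still do so after their collision.
This excludes Kac's original rule, which has coefficients of both signs,
as well as general matrix coefficients and three-dimensional Maxwell molecules.
For those models we do not settle the existence of the Fourier flow.

We close with the plan of the paper and the ideas of the proofs.

In Section \ref{sct.prelim}, we pass to the mass coordinate $s=\int_0^x\rho$,
and we give a criterion for \eqref{eq.wall}.

Section \ref{sct.slab} contains the proof of Theorem \ref{thm.slab}.
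We regard the velocity at the point $s$ as the value at ``time'' $s$
of a bridge with exchangeable increments \cite{Kallenberg} and without upward jumps.
Collisions superpose two such bridges, and the heat bath adds a Brownian bridge.
The main observation is Lemma \ref{lem.key}:
for the density $1/(s(1-s))$, free transport acts on the jumps of the bridge as an additive coalescent.
The spatial variable thereby disappears from the problem.
Relations between additive coalescents, exchangeable bridges and sticky particles
are well known; see Bertoin \cite{BertoinCoal,BertoinSurvey}.
What appears to be new is the exact relation to \emph{free} transport, and its compatibility with collisions.

Theorem \ref{thm.fourier} is proven in Section \ref{sct.half}, with L\'evy processes in place of bridges.
Carraro and Duchon \cite{CarDuc} and Bertoin \cite{BertoinBurgers} showed that the Burgers equation
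preserves the Laplace exponents of L\'evy processes without upward jumps.
Chabanol and Duchon \cite{ChaDuc} added a forcing term,
and the link with Smoluchowski's equation is developed in \cite{MenPeg}.
For the density $1/s$, this flow of exponents is again free transport.
We let it act along the edges of McKean's tree.

Section \ref{sct.dynamic} treats convergence, and Section \ref{sct.examples} gives examples.
The standard results that we use are stated in the appendix.

\section{Notations and preliminary results}
\label{sct.prelim}

\subsection{Conventions}
A \emph{solution} of \eqref{eq.b} on an open interval is a weakly continuous family
of finite non-negative measures $f(x,\cdot)$, with locally bounded second moments, such that
\begin{align*}
  \Big[\int v\varphi\,\dd f\Big]_{x_1}^{x_2}
  =\int_{x_1}^{x_2}\Big(\nu\int\varphi\,\dd\big(Q_+[f,f]-\rho f\big)+D\int\varphi''\,\dd f\Big)\dd x
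\end{align*}
for all $x_1<x_2$ and all $\varphi\in C_b^2(\setR)$.
For a probability measure $g$ with finite variance, and for $\theta\in i\setR$, we write
\begin{align*}
  \hat g(\theta)=\int e^{\theta v}g(\dd v), \qquad
  \partial_\theta\hat g(\theta)=\int ve^{\theta v}g(\dd v), \qquad
  \widehat Q_+[g](\theta)=\E\big[\hat g(\ell\theta)\hat g(r\theta)\big].
\end{align*}
The last expression is the transform of $Q_+[g,g]$.
We fix a smooth even function $\chi:\setR\to[0,1]$ of compact support that equals one near zero.
We also use $h(u)=e^{-u}-1+u$, which satisfies, for $u\ge0$,
\begin{align}
  \label{eq.h}
  0\le h(u)\le uh'(u), \qquad 0\le\frac{u^2}2-h(u)\le\min\Big(\frac{u^2}2,\frac{u^3}6\Big).
\end{align}

\subsection{The mass coordinate}
Let either $w(s)=s(1-s)$ on $(0,1)$, or $w(s)=s$ on $(0,\infty)$, and let $\Sigma,c\ge0$.
A \emph{profile with parameters $(\Sigma,c)$} is a weakly continuous family
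of centered probability measures $g(s)$, of variance $\Sigma w(s)$, such that
\begin{align}
  \label{eq.profile}
  \Big[\frac{\partial_\theta\hat g}{w}\Big]_{s_1}^{s_2}
  =\int_{s_1}^{s_2}\Big(\frac\nu w\big(\widehat Q_+[g]-\hat g\big)+c\,\theta^2\hat g\Big)\dd s
\end{align}
for all $s_1<s_2$ and $\theta\in i\setR$.
By Fourier inversion for $\varphi\in C_c^\infty(\setR)$, and then by dominated convergence for $\varphi\in C_b^2(\setR)$,
the flux $J_\varphi(s)=w(s)^{-1}\int v\varphi\,\dd g(s)$ of a profile satisfies
\begin{align}
  \label{eq.flux}
  J_\varphi'=\frac\nu w\int\varphi\,\dd\big(Q_+[g,g]-g\big)+c\int\varphi''\,\dd g .
\end{align}
Both $g$ and $Q_+[g,g]$ are centered, with variances $\Sigma w$ and $m_2\Sigma w$.
Taylor's formula therefore gives
\begin{align}
  \label{eq.lip}
  |J_\varphi'|\le C_0\|\varphi''\|_\infty, \qquad C_0=\frac\nu2(1+m_2)\Sigma+c .
\end{align}
\begin{lem}
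  \label{lem.physical}
  Let $g$ be a profile with parameters $(\Sigma,c)$, and let $\rho_0>0$. Put
  \begin{align*}
    x=\frac1{\rho_0}\int_0^sw(s')\,\dd s', \qquad f(x,\cdot)=\frac{\rho_0}{w(s)}\,g(s).
  \end{align*}
  Then $f$ solves \eqref{eq.b} with $D=c\rho_0$. Its density is $\rho_0/w$, and its pressure is $\rho_0\Sigma$.
\end{lem}
\begin{proof}
  One has $\dd s/\dd x=\rho$ and $\int v\varphi\,\dd f=\rho_0J_\varphi$.
  Multiply \eqref{eq.flux} by $\rho\rho_0$, and use $Q_+[f,f]=\rho^2Q_+[g,g]$.
\end{proof}

\subsection{The boundary condition}
\begin{lem}
  \label{lem.wall}
  Let $g(s)$ be centered probability measures of variance $\Sigma w(s)$, and set $\zeta_s(\dd v)=w(s)^{-1}v^2g(s,\dd v)$.
  Suppose that $\zeta$ is a measure of mass $\Sigma$ on $(-\infty,0]$ with
  \begin{align}
    \label{eq.trace}
    \lim_{s\downarrow0}\frac{\partial_\theta\hat g(s,\theta)}{w(s)}=\int\frac{e^{\theta v}-1}v\,\zeta(\dd v)
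    \qquad\text{for all $\theta\in i\setR$}.
  \end{align}
  Then $\zeta_s\to\zeta$ weakly as $s\downarrow0$.
  If $\zeta(\{0\})=0$, then $\zeta_s([0,\infty))\to0$.
  The condition $\zeta(\{0\})=0$ holds whenever $g$ is a profile.
\end{lem}
\begin{proof}
  The quotient on the left of \eqref{eq.trace} equals $\int v^{-1}(e^{\theta v}-1)\,\zeta_s(\dd v)$,
  and the integrand is continuous and vanishes at infinity.
  So every vague limit point of $\zeta_s$ gives the same integrals as $\zeta$.
  Differentiation in $\theta$ shows that it equals $\zeta$.
  All the masses are $\Sigma$, so the convergence is weak.
  The second claim follows since $[0,\infty)$ is closed.

  Now let $g$ be a profile, and take $\varphi(v)=\sin\xi v$.
  Then $|J_\varphi(s)|\le(\Sigma/w(s))^{1/2}$, and by \eqref{eq.lip},
  \begin{align*}
    \Big|\int\frac{\sin\xi v}v\,\zeta(\dd v)\Big|=|J_\varphi(0+)|\le C_0\xi^2s+\big(\Sigma/w(s)\big)^{1/2}.
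  \end{align*}
  For $s=\xi^{-4/3}$, the right-hand side is $O(\xi^{2/3})$.
  Dividing by $\xi$ and letting $\xi\to\infty$ gives $\zeta(\{0\})=0$.
\end{proof}

\section{The stationary problem in a slab}
\label{sct.slab}

In this section, $w(s)=s(1-s)$ and $c=6D$.

\subsection{Mixtures of bridges}
Let
\begin{align*}
  \Omega=\Big\{\omega=(S,b_1,b_2,\ldots)\,\Big|\,b_1\ge b_2\ge\cdots\ge0,\ \sum_ib_i^2\le S<\infty\Big\},
\end{align*}
with the topology of coordinatewise convergence.
This is a Polish space, and the sets $\{S\le R\}$ are compact.
We write $\sigma^2=S-\sum_ib_i^2$. Since $b_i^2\le S/i$, we have
\begin{align}
  \label{eq.tail}
  \sum_{i>N}b_i^3\le S^{3/2}N^{-1/2}.
\end{align}
Let $W$ be a standard Brownian bridge and let the $U_i$ be uniform on $(0,1)$, all independent. The series
\begin{align*}
  X_\omega(s)=\sigma W(s)+\sum_ib_i\big(s-\indi_{U_i\le s}\big)
\end{align*}
converges in $L^2$, and it is centered with variance $Sw(s)$. Its transform is
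\begin{align*}
  G_\omega(s,\theta)=e^{\sigma^2w\theta^2/2}\prod_i\phi(b_i),
  \qquad\text{where}\quad \phi(b)=e^{\theta bs}\big(1-s+se^{-\theta b}\big).
\end{align*}
The map $\omega\mapsto G_\omega(s,\theta)$ is continuous.
Indeed, $G_\omega$ is the product of $e^{Sw\theta^2/2}$ and of the factors $\phi(b_i)e^{-b_i^2w\theta^2/2}=1+O(b_i^3)$,
so \eqref{eq.tail} applies.

Let $\meas$ be the set of probability measures $\Pi$ on $\Omega$ with $\int S\,\dd\Pi<\infty$.
For $\Pi\in\meas$, define $g_\Pi(s)$ by $\hat g_\Pi=\int G_\omega\,\Pi(\dd\omega)$.
This family is weakly continuous in $s$ and centered, with variance $w(s)\int S\,\dd\Pi$.
Moreover, $g_\Pi(1-s)$ is the mirror image of $g_\Pi(s)$.
We shall use three further properties.
\begin{itemize}
\item[(B1)] If $\Pi_n\to\Pi$ weakly and $\int S\,\dd\Pi_n$ is bounded,
  then $\hat g_{\Pi_n}$, $\partial_\theta\hat g_{\Pi_n}$ and $\widehat Q_+[g_{\Pi_n}]$
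  converge pointwise to the corresponding expressions for $\Pi$.
  This holds because $g_{\Pi_n}(s)\to g_\Pi(s)$ weakly, with bounded variances.
\item[(B2)] Let $\omega'$ and $\omega''$ have law $\Pi$, and let $\omega'$, $\omega''$ and $(\ell,r)$ be independent.
  Let $\CC\Pi$ be the law of the element with $S=\ell^2S'+r^2S''$
  whose $b_i$ are the numbers $\ell b_i'$ and $rb_i''$, in decreasing order.
  Then $g_{\CC\Pi}=Q_+[g_\Pi,g_\Pi]$. Here we need $\ell,r\ge0$.
\item[(B3)] Let $\CH_\delta\Pi$ be the image of $\Pi$ under $S\mapsto S+2c\delta$.
  Then $\hat g_{\CH_\delta\Pi}=e^{c\delta w\theta^2}\hat g_\Pi$.
\end{itemize}

\subsection{Free transport and the additive coalescent}
Call $\omega$ \emph{finite} if $\sigma=0$ and only finitely many $b_i$ are non-zero.
We identify such an element with the unordered list $b=(b_1,\ldots,b_N)$ of its non-zero jumps, and we put $B=\sum_ib_i$.
Consider the Markov process $b(t)$ on finite elements in which
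each jump shrinks according to $\dot b_i=-Bb_i$,
and each pair $b_i,b_j$ merges into one jump $b_i+b_j$ at rate $b_i+b_j$.
Writing $b^{ij}$ for the list after this merger, the generator is
\begin{align*}
  \CA F(b)=-B\sum_ib_i\,\partial_{b_i}F(b)+\sum_{i<j}(b_i+b_j)\big(F(b^{ij})-F(b)\big).
\end{align*}
There are fewer than $N$ mergers, and $B$ does not increase.
Thus Dynkin's formula applies to every $F$ that is $C^1$ for each $N$.
For an independent exponential time $\tau$ of rate $\alpha$, it reads
\begin{align}
  \label{eq.dynkin}
  \E\big[\CA F(b(\tau))\big]=\alpha\big(\E[F(b(\tau))]-F(b(0))\big).
\end{align}
The next lemma says that $\CA$ acts on the measure $\law(X_b(s))/w(s)$ as the transport operator $-v\partial_s$.
\begin{lem}
  \label{lem.key}
  For every finite $b$, every $s\in(0,1)$ and every $\theta\in i\setR$,
  \begin{align}
    \label{eq.key}
    \frac{\CA G_b}w=-\partial_s\Big(\frac{\partial_\theta G_b}w\Big).
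  \end{align}
\end{lem}
\begin{proof}
  Put $\phi_i=\phi(b_i)$ and $\eps_i=e^{\theta b_is}(1-e^{-\theta b_i})$. Direct calculation gives
  \begin{gather*}
    \partial_\theta\phi_i=b_iw\eps_i, \qquad \partial_{b_i}\phi_i=\theta w\eps_i, \qquad
    \phi(b_i+b_j)-\phi_i\phi_j=w\eps_i\eps_j, \\
    \partial_s\phi_i=\theta b_i\phi_i-\eps_i, \qquad \partial_s\eps_i=\theta b_i\eps_i .
  \end{gather*}
  Let $G^i$ and $G^{ij}$ denote the product $G_b$ with the factor $\phi_i$, or with both $\phi_i$ and $\phi_j$, left out.
  Then $\partial_\theta G_b/w=\sum_ib_i\eps_iG^i$, and so
  \begin{align*}
    \partial_s\Big(\frac{\partial_\theta G_b}w\Big)=\theta B\sum_ib_i\eps_iG^i-\sum_{i\neq j}b_i\eps_i\eps_jG^{ij}.
  \end{align*}
  On the other hand,
  \[
    \frac{\CA G_b}w=-\theta B\sum_ib_i\eps_iG^i+\sum_{i<j}(b_i+b_j)\eps_i\eps_jG^{ij}. \qedhere
  \]
\end{proof}
\begin{rmk}
  Identity \eqref{eq.key} is algebraic, and it also holds for jumps of both signs.
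  But then some of the rates $b_i+b_j$ may be negative, and $\CA$ is no longer a Markov generator.
\end{rmk}
We allow collisions that create energy, so we have to show that the walls remove energy fast enough.
For $\eta>0$, define on $\Omega$
\begin{align*}
  Y=\frac{\sigma^2}2+\frac1{\eta^2}\sum_ih(\eta b_i), \qquad \Phi=S+Y .
\end{align*}
By \eqref{eq.h} and \eqref{eq.tail}, these functions are continuous, and $S\le\Phi\le\frac32S$.
\begin{lem}
  \label{lem.lyapunov}
  On finite elements, $\CA\Phi\le-4\eta^{-1}\Phi+36\eta^{-3}$.
\end{lem}
\begin{proof}
  First, by \eqref{eq.h},
  \begin{align*}
    \CA S=-2BS+2\sum_{i\neq j}b_i^2b_j=-2\sum_ib_i^3\le-\frac6\eta(S-2Y).
  \end{align*}
  Next, let $e_i=1-e^{-\eta b_i}$.
  A merger of $b_i$ and $b_j$ increases $\eta^2Y$ by $e_ie_j$, and $\eta^2Y=\eta B-\sum_je_j$. Hence
  \begin{align*}
    \eta^2\CA Y=-\eta B\sum_ib_ie_i+\sum_{i\neq j}b_ie_ie_j\le-\eta^2Y\sum_ib_ie_i .
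  \end{align*}
  By \eqref{eq.h}, $\sum_ib_ie_i\ge\eta Y$, so $\CA Y\le-\eta Y^2$.
  It remains to note that $12Y/\eta-\eta Y^2\le36\eta^{-3}$ and $6S\ge4\Phi$.
\end{proof}
We can now solve the linear transport problem within the class of bridge mixtures.
\begin{prp}
  \label{prp.flight}
  For every $\Pi'\in\meas$ and $\alpha>0$, there is a $\Pi\in\meas$ such that
  \begin{align}
    \label{eq.resolvent}
    \Big[\frac{\partial_\theta\hat g_\Pi}w\Big]_{s_1}^{s_2}
    &=\alpha\int_{s_1}^{s_2}\frac{\hat g_{\Pi'}-\hat g_\Pi}w\,\dd s
      \qquad(0<s_1<s_2<1,\ \theta\in i\setR), \\
    \label{eq.apriori}
    \Big(\alpha+\frac4\eta\Big)\int\Phi\,\dd\Pi&\le\alpha\int\Phi\,\dd\Pi'+\frac{36}{\eta^3}.
  \end{align}
\end{prp}
\begin{proof}
  If $\Pi'$ is the point mass at a finite element $b(0)$, let $\Pi$ be the law of $b(\tau)$.
  Evaluate \eqref{eq.key} at $b(\tau)$, integrate over $[s_1,s_2]$, and use \eqref{eq.dynkin}.
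  This gives \eqref{eq.resolvent}.
  Lemma \ref{lem.lyapunov} and \eqref{eq.dynkin} give \eqref{eq.apriori}.
  By averaging, the claim holds for every $\Pi'$ that is carried by finite elements.

  For general $\omega$, let $\omega^N$ be the finite element made of $b_1,\ldots,b_N$ and of $N$ further equal jumps,
  chosen such that $S(\omega^N)=S(\omega)$.
  All jumps that have been added or removed are at most $\sqrt{S/N}$, so $\omega^N\to\omega$.
  The images $\Pi_N'$ of $\Pi'$ under $\omega\mapsto\omega^N$ thus converge weakly to $\Pi'$,
  and $\int\Phi\,\dd\Pi_N'\to\int\Phi\,\dd\Pi'$ by dominated convergence.
  The associated measures $\Pi_N$ are tight by \eqref{eq.apriori}.
  Any limit point satisfies \eqref{eq.resolvent} by (B1), and \eqref{eq.apriori} by lower semi-continuity.
\end{proof}

\subsection{Existence of a stationary state}
\begin{prp}
  \label{prp.slab}
  There is a $\Pi\in\meas$ such that $g_\Pi$ is a profile with parameters $(\Sigma,c)$, where $\Sigma=\int S\,\dd\Pi>0$.
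\end{prp}
\begin{proof}
  Choose $\eta$ such that $4/\eta=1+\frac32\nu m_2$, and let $M=3c+36\eta^{-3}$.
  The set $\meas_M=\{\Pi\in\meas\,|\int\Phi\,\dd\Pi\le M\}$ is non-empty, convex and weakly compact.

  We first replace the heat bath by kicks at rate $1/\delta$.
  Fix $\delta>0$, put $\alpha=\nu+1/\delta$, and associate to $\Pi_0\in\meas_M$ the probability measure
  \begin{align*}
    \Pi_0'=\frac1\alpha\Big(\nu\,\CC\Pi_0+\frac1\delta\CH_\delta\Pi_0\Big).
  \end{align*}
  Let $\Gamma(\Pi_0)$ be the set of all $\Pi\in\meas_M$ that satisfy \eqref{eq.resolvent} with $\Pi'=\Pi_0'$.
  This set is convex, and the graph of $\Gamma$ is closed by (B1)--(B3).
  Since $\int\Phi\,\dd\CC\Pi_0\le\frac32m_2M$ and $\int\Phi\,\dd\CH_\delta\Pi_0\le M+3c\delta$, we have
  \begin{align*}
    \alpha\int\Phi\,\dd\Pi_0'+\frac{36}{\eta^3}
    \le\Big(\frac32\nu m_2+\frac1\delta+1\Big)M\le\Big(\alpha+\frac4\eta\Big)M .
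  \end{align*}
  So $\Gamma(\Pi_0)$ is non-empty by Proposition \ref{prp.flight}.
  The Kakutani--Fan--Glicksberg theorem yields a $\Pi_\delta\in\Gamma(\Pi_\delta)$.
  For $g=g_{\Pi_\delta}$, this means that
  \begin{align*}
    \Big[\frac{\partial_\theta\hat g}w\Big]_{s_1}^{s_2}
    =\int_{s_1}^{s_2}\Big(\frac\nu w\big(\widehat Q_+[g]-\hat g\big)+\frac{e^{c\delta w\theta^2}-1}{\delta w}\,\hat g\Big)\dd s .
  \end{align*}
  The constant $M$ does not depend on $\delta$.
  By (B1), any limit point $\Pi$ of $\Pi_\delta$ as $\delta\downarrow0$ gives a solution of \eqref{eq.profile}.
  If $\Sigma$ were zero, then $\hat g_\Pi\equiv1$, which contradicts \eqref{eq.profile} since $c>0$.
\end{proof}

\subsection{The walls and the heat flux}
\begin{proof}[Proof of Theorem \ref{thm.slab}]
  Apply Lemma \ref{lem.physical}, with $\rho_0=1/6$, to the profile $g=g_\Pi$ from Proposition \ref{prp.slab}.
  This gives a solution of \eqref{eq.b} of unit mass, with density \eqref{eq.universal},
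  with $P=\Sigma/6$, and with $T=6Pw$.

  To check the boundary condition, we use the notation of Lemma \ref{lem.key}. For any $\omega\in\Omega$,
  \begin{align*}
    \frac{\partial_\theta G_\omega}w=\sigma^2\theta G_\omega+\sum_ib_i\eps_iG^i
    \longrightarrow\sigma^2\theta+\sum_ib_i\big(1-e^{-\theta b_i}\big) \qquad\text{as $s\downarrow0$}.
  \end{align*}
  The convergence is dominated, since $|\eps_i|\le|\theta|b_i$ and $|G^i|\le1$.
  So \eqref{eq.trace} holds with
  \begin{align*}
    \zeta=\int\Big(\sigma^2\delta_0+\sum_ib_i^2\delta_{-b_i}\Big)\Pi(\dd\omega).
  \end{align*}
  By Lemma \ref{lem.wall}, the wall at $x=0$ is cold, and $\sigma=0$ holds $\Pi$-a.s.
  The latter proves \eqref{eq.mix}.
  The wall at $x=1$ is cold by symmetry.

  It remains to compute $q$. For $R\ge1$, the second derivatives of
  \begin{align*}
    \varphi_R(v)=v^2\chi(v/R) \qquad\text{and}\qquad \psi_R(v)=\frac{v^3}{\sqrt{1+v^2}}\,\chi(v/R)
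  \end{align*}
  are bounded independently of $R$.
  By \eqref{eq.flux} and \eqref{eq.lip},
  $J_{\varphi_R}'$ converges boundedly to the constant $E=\nu(m_2-1)\Sigma+2c$ as $R\to\infty$.
  Moreover, $J_{\varphi_R}(1/2)=0$ by symmetry, and $J_{\varphi_R}(0+)=-\int|v|\chi(v/R)\,\dd\zeta$.
  It follows that $\int|v|\,\dd\zeta=E/2$. In particular, $E>0$.

  Next, $0\le J_{\psi_R}(0+)\le\int|v|\,\dd\zeta$.
  So $J_{\psi_R}(s)$ is bounded uniformly in $R$ and $s$ by \eqref{eq.lip},
  and $g(s)$ has a finite third absolute moment by Fatou's lemma.
  We may now pass to the limit in $J_{\varphi_R}(s)$, and obtain $w^{-1}\int v^3\,\dd g(s)=E(s-\frac12)$.
  Division by $12$ gives \eqref{eq.fields}.
  Finally, $T\partial_xT=P\partial_sT=-12P^2(s-\frac12)$, so $q=-\lambda T\partial_xT$ with $\lambda=E/(12P)^2$.
\end{proof}

\section{The Fourier flow on the half-line}
\label{sct.half}

In this section, Assumptions \ref{ass.1} and \ref{ass.2} hold, and
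\begin{align*}
  w(s)=s, \qquad \nu=1, \qquad c=\tfrac12(1-m_2).
\end{align*}
The function $z\mapsto m_z$ is convex, so $m_z<1$ for all $z\in(2,p]$.
We may therefore assume that $p\le4$.

\subsection{L\'evy exponents and the Burgers flow}
Let $\CK$ be the set of functions
\begin{align*}
  K(\theta)=\int_{[0,\infty)}\frac{h(\theta b)}{b^2}\,\pi(\dd b), \qquad \operatorname{Re}\theta\ge0,
\end{align*}
where $\pi$ is a finite non-negative measure, and the integrand is $\theta^2/2$ at $b=0$.
These are the Laplace exponents, $\E[e^{\theta X_s}]=e^{sK(\theta)}$,
of the centered L\'evy processes $X$ with finite variance and without upward jumps.
The measure $\pi$ is determined by its Laplace transform $K''$. We write
\begin{align*}
  \kappa_k(K)=\int b^{k-2}\pi(\dd b)\quad(k\ge2), \qquad S(K)=\kappa_2(K)=K''(0).
\end{align*}
The following properties are immediate from the definition.
\begin{itemize}
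\item[(K1)] One has $|K(\theta)|\le S(K)|\theta|^2/2$ and $|K'(\theta)|\le S(K)|\theta|$.
  For real $\theta\ge0$, one has $0\le K(\theta)\le\theta K'(\theta)$ and $0\le K''(\theta)\le S(K)$.
\item[(K2)] If $S(K_n)$ is bounded, then $\pi_n$ converges vaguely along a subsequence, to the measure of some $K\in\CK$.
  Along this subsequence, $K_n\to K$ and $K_n'\to K'$ pointwise on the closed half-plane,
  because the integrands vanish as $b\to\infty$.
  Also, $\kappa_k(K)\le\liminf\kappa_k(K_n)$ for $k\ge2$.
\item[(K3)] If $K_1,K_2\in\CK$ and $\ell,r\ge0$, then $\tilde K=K_1(\ell\,\cdot)+K_2(r\,\cdot)$ lies in $\CK$,
  and $\kappa_k(\tilde K)=\ell^k\kappa_k(K_1)+r^k\kappa_k(K_2)$.
\end{itemize}
The flow in the next lemma is that of \cite{BertoinBurgers,CarDuc,ChaDuc}. We include a proof of the version we need.
\begin{lem}
  \label{lem.flow}
  For each $K\in\CK$, there is a unique curve $K_t=\CB_tK$ in $\CK$ with $S(K_t)=S(K)+2ct$ and
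  \begin{align}
    \label{eq.burgers}
    K_t(\theta)=K(\theta)+ct\theta^2-\int_0^tK_u(\theta)K_u'(\theta)\,\dd u \qquad(t\ge0,\ \operatorname{Re}\theta\ge0).
  \end{align}
  If $K\le\bar K+\eps$ on $[0,\theta]$ for some $\eps\ge0$ and $\bar K\in\CK$, then $\CB_tK\le\CB_t\bar K+\eps$ on $[0,\theta]$.
\end{lem}
\begin{proof}
  Consider first the equation without the term $ct\theta^2$, for real $\theta\ge0$.
  Let $\upsilon_t$ be the inverse of the function $\theta\mapsto\theta+tK(\theta)$.
  The method of characteristics gives the solution
  \begin{align}
    \label{eq.char}
    K_t(\theta)=K(\upsilon_t(\theta))=\frac{\theta-\upsilon_t(\theta)}t .
  \end{align}
  Now $\theta+tK(\theta)$ is the Laplace exponent of the process $s+X_{ts}$.
  By the first passage theorem, $\upsilon_t(\theta)=a_0\theta+\int(1-e^{-\theta b})\,n(\dd b)$
  with $a_0\ge0$ and a non-negative measure $n$.
  Since $\upsilon_t'(0)=1$, we obtain $\theta-\upsilon_t(\theta)=\int h(\theta b)\,n(\dd b)$.
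  Moreover, $K_t(\theta)/\theta^2\to S(K)/2$ as $\theta\downarrow0$.
  Hence $K_t\in\CK$ and $S(K_t)=S(K)$.

  For $c>0$, let $K_t^N$ follow this flow, and add $c\theta^2/N$ at each of the times $1/N,2/N,\ldots$
  Then $S(K_t^N)\le S(K)+2ct$,
  and $K^N_t$ satisfies \eqref{eq.burgers} for $\theta\ge0$, with $ct$ replaced by $c\lfloor Nt\rfloor/N$.
  By (K2), a subsequence converges for all rational $t$.
  By the equation and (K1), it converges for all $t$.
  The limit lies in $\CK$, and it satisfies \eqref{eq.burgers} for $\theta\ge0$ by dominated convergence.
  The integral in \eqref{eq.burgers} is $O(\theta^3)$, so $S(K_t)=S(K)+2ct$.
  In both cases, the equation extends to the closed half-plane by analyticity and continuity.

  By (K1) and (K2), any curve as in the statement is $C^1$ in $(t,\theta)\in[0,\infty)^2$.
  The difference $\Delta=K_t-\bar K_t$ of two such curves satisfies
  $\partial_t\Delta+K_t\,\partial_\theta\Delta=-\bar K_t'\,\Delta$.
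  Since $K_t\ge0$ and $K_t(0)=0$, the backward characteristics from $[0,\theta]$ stay in $[0,\theta]$.
  Since $\bar K_t'\ge0$, the value of $\Delta$ at time $t$ is its initial value on the characteristic times a factor in $(0,1]$.
  This proves the comparison property and uniqueness.
\end{proof}
By uniqueness, $(\CB_t)$ is a semigroup.
The counterpart of Lemma \ref{lem.key} is the following reformulation of \eqref{eq.burgers}:
\begin{align}
  \label{eq.transport}
  V_K(t,s,\theta)=\frac1s\,e^{s\,\CB_tK(\theta)} \qquad\text{satisfies}\qquad
  \partial_tV_K+\partial_s\partial_\theta V_K=cs\,\theta^2V_K .
\end{align}
Indeed, $\partial_\theta V_K=K_t'e^{sK_t}$, so $\partial_s\partial_\theta V_K=K_tK_t'e^{sK_t}$.

The next lemma shows that a flight of duration $t$ produces jumps of size $tS$.
In equilibrium, the velocities are of size $\sqrt S$.
This difference is the reason for the change of the Pareto exponent.
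\begin{lem}
  \label{lem.moments}
  Let $K\in\CK$, $t>0$ and $k>2$, and put $S=S(K)$ and $\bar S=S+2ct$. Then, for every $\eps>0$,
  \begin{align}
    \label{eq.upper}
    \kappa_k(\CB_tK)&\le(1+\eps)\,\kappa_k(K)+C_{k,\eps}\,t^{k-2}\bar S^{k-1}, \\
    \label{eq.lower}
    \kappa_k(\CB_tK)&\ge2^{6-5k}\,t^{k-2}S^{k-1} \qquad\text{if $2ct\le S$}, \\
    \label{eq.third}
    \kappa_3(\CB_tK)&=\kappa_3(K)+3\int_0^t(S+2cu)^2\,\dd u .
  \end{align}
\end{lem}
\begin{proof}
  Let $\pi_u$ be the measure of $K_u=\CB_uK$. We claim that
  \begin{align}
    \label{eq.smol}
    \int\psi\,\dd\pi_t=\int\psi\,\dd\pi_0+2ct\,\psi(0)+\int_0^t\iint\Lambda\psi(a,b)\,\pi_u(\dd a)\pi_u(\dd b)\,\dd u
  \end{align}
  for every $\psi\in C^2[0,\infty)$ that is constant near infinity, where
  \begin{align*}
    \Lambda\psi(a,b)=3\,\frac{\psi(a+b)-\psi(a)}b+a\,\frac{\psi(a+b)-\psi(a)-b\psi'(a)}{b^2}
  \end{align*}
  is extended by continuity to $b=0$. Note that
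  \begin{align}
    \label{eq.kernel}
    |\Lambda\psi(a,b)|\le\sup_{a\le y\le a+b}3|\psi'(y)|+\sup_{a\le y\le a+b}y|\psi''(y)|.
  \end{align}
  For $\psi(a)=e^{-\theta a}$ with $\theta>0$, formula \eqref{eq.smol} is the second derivative of \eqref{eq.burgers},
  because $(KK')''=3K'K''+KK'''$.
  It also holds for $\psi=1$.
  A general $\psi$ has the form $F(e^{-a})$ with $F\in C^2[0,1]$.
  Approximating $F$ in $C^2$ by polynomials, and using \eqref{eq.kernel}, we obtain the claim.

  To prove \eqref{eq.upper}, assume that $\kappa_k(K)<\infty$ and that $A:=t\bar S>0$. Let
  \begin{align*}
    N_z(u)=\int(a+A)^z\,\pi_u(\dd a), \qquad \bar N_z=\sup_{u\le t}N_z(u).
  \end{align*}
  For $0<z\le k-2$, use \eqref{eq.smol} with $\psi_R(a)=\int_0^az(y+A)^{z-1}\chi(y/R)\,\dd y$.
  By \eqref{eq.kernel},
  $|\Lambda\psi_R|\le C_z\big((a+A)^{z-1}+(b+A)^{z-1}\big)$, with $C_z$ independent of $R$ and $A$.
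  Letting $R\to\infty$ gives
  \begin{align*}
    \bar N_z\le N_z(0)+A^z\bar S+2C_zA\,\bar N_{z-1}.
  \end{align*}
  Since $\bar N_z$ is finite for $z\le0$, it is finite for all $z\le k-2$ by induction.
  Now take $z=k-2$, and use that for every $\eps'>0$,
  \begin{align*}
    A(a+A)^{z-1}\le\eps'(a+A)^z+C_{z,\eps'}A^z, \qquad (a+A)^z\le(1+\eps')a^z+C_{z,\eps'}A^z .
  \end{align*}
  This yields $(1-2C_z\eps')\bar N_z\le(1+\eps')\kappa_k(K)+C'_{z,\eps'}A^z\bar S$, and hence \eqref{eq.upper}.
  For $z=1$, the function $\Lambda\psi_R$ converges boundedly to $3$, which proves \eqref{eq.third}.

  For \eqref{eq.lower}, let $S>0$ and $\theta=1/(tS)$. By \eqref{eq.burgers}, the quantity
  \begin{align*}
    \Delta_u=\frac{S(K_u)\theta^2}2-K_u(\theta)=\Delta_0+\int_0^uK_{u'}(\theta)K_{u'}'(\theta)\,\dd u'
  \end{align*}
  is non-negative and non-decreasing in $u$.
  If $\Delta_t<S\theta^2/4$, then $K_u(\theta)\ge S\theta^2/4$ for all $u\le t$,
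  and (K1) gives $\Delta_t\ge tS^2\theta^3/16$.
  So $\Delta_t\ge S\theta^2/16$ in any case.
  By \eqref{eq.h}, this implies $\int\min(1,\theta b)\,\pi_t(\dd b)\ge S/8$.
  The mass of $\pi_t$ is at most $2S$, and hence $\pi_t(\{\theta b\ge1/32\})\ge S/16$.
  This proves \eqref{eq.lower}.
\end{proof}

\subsection{Existence of a stationary exponent}
\label{sct.tree}
Consider the binary tree of finite words $j$ in the letters $1$ and $2$.
Attach to the vertices independent copies $(\ell_j,r_j)$ of $(\ell,r)$
and, independently, exponential variables $\tau_j$ of mean one.
Define weights by $\beta_\emptyset=1$, $\beta_{j1}=\beta_j\ell_j$ and $\beta_{j2}=\beta_jr_j$.
We omit the index at the root.

The sums
\begin{align*}
  Z_n=\sum_{|j|=n}\beta_j^2+2c\sum_{|j|<n}\beta_j^2\tau_j
  \qquad\text{satisfy}\qquad
  Z_{n+1}-Z_n=\sum_{|j|=n}\beta_j^2\big(\ell_j^2+r_j^2+2c\tau_j-1\big).
\end{align*}
The terms in brackets are centered, since $m_2+2c=1$.
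The von Bahr--Esseen inequality, applied conditionally on the weights,
gives $\E|Z_{n+1}-Z_n|^{p/2}\le Cm_p^n$.
So $Z_n$ converges a.s.\ and in $L^{p/2}$ to a limit $S$ with $\E S=1$.
Let $S_j$ be the same limit for the subtree with root $j$. Then
\begin{align}
  \label{eq.smoothing}
  S_j=\tilde S_j+2c\tau_j, \qquad\text{where}\quad \tilde S_j=\ell_j^2S_{j1}+r_j^2S_{j2}.
\end{align}
This is the classical construction of a fixed point of a smoothing transformation, cf.\ \cite{DurLig}.
The homogeneous equilibrium is defined by $\hat\mu_\infty(\theta)=\E[e^{S\theta^2/2}]$.
Indeed, \eqref{eq.smoothing} gives $(1-c\theta^2)\hat\mu_\infty=\widehat Q_+[\mu_\infty]$.
\begin{prp}
  \label{prp.tree}
  There are random elements $K_j$ of $\CK$, each given by the same function of the subtree with root $j$,
  such that $S(K_j)=S_j$ and
  \begin{align}
    \label{eq.rde}
    K_j=\CB_{\tau_j}\tilde K_j, \qquad\text{where}\quad \tilde K_j=K_{j1}(\ell_j\,\cdot)+K_{j2}(r_j\,\cdot).
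  \end{align}
  For $k>2$, one has $\E[\kappa_k(K)]<\infty$ if and only if $\E[S^{k-1}]<\infty$.
\end{prp}
\begin{proof}
  Let $K_j^{0}(\theta)=S_j\theta^2/2$,
  and define $K_j^{n+1}$ from $K_{j1}^{n}$ and $K_{j2}^{n}$ by the right-hand side of \eqref{eq.rde}.
  By \eqref{eq.smoothing}, $S(K_j^{n})=S_j$ for all $n$.
  In particular, $K_j^{1}\le K_j^{0}$ on $[0,\infty)$.
  By the comparison property, $K_j^{n}$ decreases in $n$.
  By (K2), its limit $K_j$ lies in $\CK$, with $S(K_j)\le S_j$.
  The convergence is locally uniform on $[0,\infty)$, so the comparison property also gives \eqref{eq.rde}.

  Assume that $\E[S^{k-1}]<\infty$.
  Then \eqref{eq.smoothing} implies $\E[S^{k-1}]\ge m_{2k-2}\E[S^{k-1}]$, so $m_{2k-2}\le1$.
  Since $2<k<2k-2$, and since $m_z<1$ for $z$ slightly above $2$, convexity gives $m_k<1$.
  Choose $\eps$ with $(1+\eps)m_k<1$. By \eqref{eq.upper} and (K3),
  \begin{align*}
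    \E[\kappa_k(K^{n+1})]\le(1+\eps)m_k\,\E[\kappa_k(K^{n})]+C\,\E\big[\tau^{k-2}(\tilde S+2c\tau)^{k-1}\big].
  \end{align*}
  The last term is finite, as $\tilde S\le S$ and $\tilde S$ is independent of $\tau$.
  Since $\kappa_k(K^{0})=0$, the sequence $\E[\kappa_k(K^{n})]$ is bounded.
  So $\E[\kappa_k(K)]<\infty$ by (K2) and Fatou's lemma.

  This bound applies to $k=1+p/2\in(2,3]$.
  For that value, \eqref{eq.h} gives $S\theta^2/2-K^{n}(\theta)\le\kappa_k(K^{n})\theta^k$ for $\theta\ge0$.
  In the limit,
  \begin{align*}
    \tfrac12\theta^2\,\E[S-S(K)]\le\E\big[\tfrac12S\theta^2-K(\theta)\big]\le C\theta^k .
  \end{align*}
  Letting $\theta\downarrow0$ shows that $S(K)=S$ a.s.

  Finally, by \eqref{eq.lower},
  \begin{align*}
    \E[\kappa_k(K)]\ge2^{6-5k}\,\E\big[\tau^{k-2}\indi_{\tau\le1}\big]\,\E\big[\tilde S^{k-1}\indi_{\tilde S\ge2c}\big].
  \end{align*}
  If the left-hand side is finite, then so are $\E[\tilde S^{k-1}]$ and $\E[S^{k-1}]$.
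\end{proof}

\subsection{Tails and Fourier's law}
\begin{proof}[Proof of Theorem \ref{thm.fourier}]
  With $K$ from Proposition \ref{prp.tree}, define $g(s)$ by
  \begin{align}
    \label{eq.levymix}
    \hat g(s,\theta)=\E\big[e^{sK(\theta)}\big].
  \end{align}
  These measures are centered, with variance $s$, and $\widehat Q_+[g]=\E[e^{s\tilde K}]$.
  Fix $\tilde K$, multiply equation \eqref{eq.transport} for $V_{\tilde K}$ by $e^{-t}$,
  and integrate over $t>0$ and $s\in[s_1,s_2]$.
  An integration by parts in $t$ gives
  \begin{align*}
    \Big[\int_0^\infty e^{-t}\partial_\theta V_{\tilde K}\,\dd t\Big]_{s_1}^{s_2}
    =\int_{s_1}^{s_2}\Big(\frac{e^{s\tilde K}}s-(1-cs\theta^2)\int_0^\infty e^{-t}V_{\tilde K}\,\dd t\Big)\dd s .
  \end{align*}
  For $\theta\in i\setR$, we have $|V_{\tilde K}|\le1/s$ and $|\partial_\theta V_{\tilde K}|\le(\tilde S+2ct)|\theta|$.
  So we may take expectations.
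  Since $K=\CB_\tau\tilde K$ with $\tau$ independent of $\tilde K$, the result is \eqref{eq.profile}.
  Thus $g$ is a profile with parameters $(1,c)$.

  As $s\downarrow0$, one has $\partial_\theta\hat g/s=\E[K'e^{sK}]\to\E[K'(\theta)]$.
  This is \eqref{eq.trace}, with $\zeta$ the mirror image of $\E[\pi]$.
  Hence Lemma \ref{lem.wall} gives the condition at the wall.

  The family $\hat g_\gamma(s,\theta)=\hat g(s/\gamma,\gamma\theta)$ is a profile with parameters $(\gamma,c\gamma)$.
  Apply Lemma \ref{lem.physical} to it, with $\rho_0=P/\gamma$.
  We obtain a solution of \eqref{eq.b} with $D=cP$, with pressure $P$, and with a cold wall.
  It satisfies $T=\gamma s$ and $x=\gamma s^2/(2P)$, so that $T^2=2\gamma Px$.

  (i) For $\theta\in i\setR$, one has $sK(\theta/\sqrt s)\to S\theta^2/2$ as $s\to\infty$.
  Hence $\hat g(s,\theta/\sqrt s)\to\hat\mu_\infty(\theta)$.

  (ii) By \eqref{eq.rosenthal}, the $k$th absolute moment of $g(s)$ is finite
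  if and only if both $\E[\kappa_k(K)]$ and $\E[S^{k/2}]$ are finite.
  By Proposition \ref{prp.tree}, and since $k/2<k-1$, this is equivalent to $\E[S^{k-1}]<\infty$.
  Up to a constant factor, $\E[S^{k-1}]$ is the absolute moment of $\mu_\infty$ of order $2k-2$.

  (iii) If $m_4<1$, we can take $p=4$. Then $\E[S^2]$ and $\E[\kappa_3(K)]$ are finite.
  Squaring \eqref{eq.smoothing} and using $m_2+2c=1$ gives
  \begin{align*}
    (1-m_4)\,\E[S^2]=2\,\E[\ell^2r^2]+2(1-m_2).
  \end{align*}
  For any function $F\ge0$, one has $\E\int_0^\tau F(u)\,\dd u=\E[F(\tau)]$.
  So \eqref{eq.third} and \eqref{eq.rde} give
  \begin{align*}
    (1-m_3)\,\E[\kappa_3(K)]=3\,\E[S^2].
  \end{align*}
  The third moment of $g_\gamma(s)$ is $-\gamma^2s\,\E[\kappa_3(K)]$.
  Therefore $q=-\frac12\gamma P\,\E[\kappa_3(K)]$.
  Since $T\partial_xT=\gamma P$, this is \eqref{eq.fourier}.
\end{proof}

\section{Convergence to the Fourier flow}
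\label{sct.dynamic}

Let $m_2=1$, so that $c=0$.
If each particle collides at unit frequency, whatever the local density $\rho_F$,
then the kinetic equation on the half-line $s>0$ is
\begin{align}
  \label{eq.unit}
  \partial_tF+v\,\partial_sF+F=\frac{Q_+[F,F]}{\rho_F}.
\end{align}
Its spatially homogeneous version is the equation studied in \cite{BasLadMat}.
Its stationary version is \eqref{eq.b} in the mass coordinate,
and it is solved by $g(s)/s$, with $g$ from \eqref{eq.levymix}.
The following result concerns \eqref{eq.unit}, and not the time-dependent version of \eqref{eq.b}.
\begin{thm}
  \label{thm.converge}
  Let Assumptions \ref{ass.1} and \ref{ass.2} hold with $m_2=1$.
  Let $X$ be any centered L\'evy process without upward jumps and with $\E[X_1^2]=1$.
  Then \eqref{eq.unit} has a distributional solution $F(t,s)=g_t(s)/s$ with $g_0(s)=\law(X_s)$,
  in which each $g_t(s)$ is a centered probability measure of variance $s$.
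  It has a cold wall at $s=0$ for all $t>0$.
  For every $s>0$, the measure $g_t(s)$ converges weakly to $g(s)$ as $t\to\infty$.
\end{thm}
If $X$ is a Brownian motion, then the initial datum is a local Maxwellian.
The density, the mean velocity and the temperature stay fixed while the heat flux builds up.
\begin{proof}
  Read the $\tau_j$ as the life times in a Yule process, and let $I_t$ be the set of individuals alive at time $t$.
  Conditioning on the first branching gives the well-known formula
  \begin{align}
    \label{eq.yule}
    \E\sum_{j\in I_t}\beta_j^z=e^{(m_z-1)t}.
  \end{align}
  Let $H_0\in\CK$ be the exponent of $X$.
  Assign the value $\CB_aH_0$ to an individual in $I_t$ of age $a$,
  and compute the values of the ancestors by the rule \eqref{eq.rde}.
  Call the value at the root $H_t$, and put $\hat g_t=\E[e^{sH_t}]$.
  Since $S(H_t)=\sum_{j\in I_t}\beta_j^2$, the variance of $g_t(s)$ is $s$.

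  Let $\tilde H_u=H_u^{1}(\ell\,\cdot)+H_u^{2}(r\,\cdot)$, with two independent copies of $H_u$.
  Conditioning on the life time of the root yields
  \begin{align*}
    \hat F(t)=e^{-t}V_{H_0}(t)+\int_0^te^{-(t-u)}\,\E\big[V_{\tilde H_u}(t-u)\big]\dd u .
  \end{align*}
  By \eqref{eq.transport}, each $V$ solves the free transport equation.
  Moreover, $\E[V_{\tilde H_u}(0)]$ is the transform of $Q_+[F,F]/\rho_F$ at time $u$.
  So this is Duhamel's formula for \eqref{eq.unit}.
  For $t>0$, formula \eqref{eq.char} shows that $H_t(\theta)\le\theta/\min(\tau,t)$ for $\theta\ge0$.
  Thus the measure of $H_t$ has no atom at zero,
  and Lemma \ref{lem.wall}, applied as in the previous proof, shows that the wall is cold.

  To prove convergence, let
  \begin{align*}
    d_t(\theta)=\E\Big[\sup_{[0,\theta]}|H_t-K|\Big], \qquad \eps_t=\tfrac12\E|S(H_t)-S| .
  \end{align*}
  One has $S(H_t)-S=\sum_{j\in I_t}\beta_j^2(1-S_j)$.
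  Given the history up to time $t$, the $S_j$ in this sum are independent copies of $S$.
  The von Bahr--Esseen inequality and \eqref{eq.yule} with $z=p$ show that $\eps_t\to0$.

  By (K1) and dominated convergence, $d_t(\theta)\le\theta^2$, and $d_t(\theta)/\theta^2\to\eps_t$ as $\theta\downarrow0$.
  So for every $\eps>0$ there is a constant $C_{t,\eps}$ with
  $d_t(\theta)\le(\eps_t+\eps)\theta^2+C_{t,\eps}\theta^p$ for all $\theta\ge0$.
  Now cut the tree at time $u$.
  By the lack of memory of the life times and the semigroup property,
  the pair $(H_{t+u},K)$ is computed from independent copies of $(H_t,K)$, one for each $j\in I_u$.
  The comparison property of Lemma \ref{lem.flow} then gives
  \begin{align*}
    d_{t+u}(\theta)\le\E\sum_{j\in I_u}d_t(\beta_j\theta)\le(\eps_t+\eps)\theta^2+C_{t,\eps}\theta^pe^{(m_p-1)u}.
  \end{align*}
  Let $u\to\infty$, then $\eps\to0$, and then $t\to\infty$.
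  It follows that $d_t(\theta)\to0$ for every $\theta\ge0$.
  Thus every sequence $t_n\to\infty$ has a subsequence along which, almost surely,
  $S(H_{t_n})\to S$ and $H_{t_n}\to K$ on $[0,\infty)$.
  By (K2), the convergence extends to $i\setR$.
  Hence $\hat g_t\to\hat g$ pointwise.
\end{proof}

\section{Examples}
\label{sct.examples}

\subsection{The heated inelastic Maxwell gas}
Let $\ell=(1-e)/2$ and $r=(1+e)/2$, with a restitution coefficient $e\in[0,1)$.
These collisions conserve momentum and dissipate energy.
With $z=\ell r=(1-e^2)/4$, one finds
\begin{align*}
  1-m_2=2z, \qquad 1-m_3=3z, \qquad 1-m_4=2z(2-z).
\end{align*}
Both assumptions hold.
The homogeneous steady state was determined in \cite{BenKra,SanErn}.
Theorem \ref{thm.slab} gives a steady state in a box with the density \eqref{eq.universal}, for every $e$.
The particles accumulate at the walls, where $\rho(x)\sim(12x)^{-1/2}$ as $x\downarrow0$.
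For $\nu>0$, the pressure is strictly below its homogeneous value $D/(\nu z)$.
On the half-line, Theorem \ref{thm.fourier} gives the exact law
\begin{align*}
  q=-\frac{2(9-e^2)}{(1-e^2)(7+e^2)}\,T\,\partial_xT .
\end{align*}

\subsection{A model with Maxwellian equilibrium}
Let $(\ell,r)=(\cos\vartheta,\sin\vartheta)$, with $\vartheta$ uniform on $[0,\pi/2]$.
On even distributions, and only there do we claim agreement, this is Kac's collision operator.
Here $S=1$, and $\mu_\infty$ is the standard Gaussian.
Since $m_3=8/(3\pi)$, $m_4=3/4$ and $\E[\ell^2r^2]=1/8$,
the Fourier flow has $\lambda=9\pi/(6\pi-16)$.
All its moments are finite, and it needs no heat bath.

\subsection{A model with Pareto tails}
Let $\ell^2$ and $r^2$ be independent exponential variables of mean $1/2$.
Then $m_z=2^{1-z/2}\Gamma(1+z/2)$, so $m_2=m_4=1$, and $m_z<1$ for $2<z<4$.
By Section \ref{sct.tree}, $S$ has finite moments of all orders less than two.
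Its second moment is infinite, since otherwise \eqref{eq.smoothing} would give $\E[S^2]=\E[S^2]+\frac12$.
So $\mu_\infty$ has Pareto exponent $4$, and the Fourier flow has exponent $3$.
The temperature profile of Theorem \ref{thm.fourier} persists,
although the integral that defines the heat flux diverges.

\section{Appendix}
The following standard results have been used.
\begin{itemize}
\item \textbf{Kakutani--Fan--Glicksberg theorem} \cite{Glicksberg}\textbf{:}
  Let $\mathcal{M}$ be a non-empty compact convex subset of a locally convex Hausdorff space.
  Let $\Gamma$ assign to each point of $\mathcal{M}$ a non-empty convex subset of $\mathcal{M}$, and let its graph be closed.
  Then $\Pi\in\Gamma(\Pi)$ for some $\Pi\in\mathcal{M}$.
\item \textbf{First passage theorem} \cite[Theorem VII.1]{BertoinBook}\textbf{:}
  Consider a L\'evy process without upward jumps and with positive mean.
  The inverse of its Laplace exponent on $[0,\infty)$ is the Laplace exponent of the subordinator of first passage times.
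  In particular, it has the form $a_0\theta+\int_{(0,\infty)}(1-e^{-\theta b})\,n(\dd b)$ with $a_0\ge0$ and $n\ge0$.
\item \textbf{Von Bahr--Esseen inequality} \cite{BahrEsseen}\textbf{:}
  For independent centered random variables $Y_i$ and $1\le z\le2$, one has $\E|\sum_iY_i|^z\le2\sum_i\E|Y_i|^z$.
\item \textbf{Moments of L\'evy processes:}
  If $X$ has exponent $K\in\CK$, and if $k>2$, then
  \begin{align}
    \label{eq.rosenthal}
    C_k^{-1}s\,\kappa_k(K)\le\E|X_s|^k\le C_k\big(s\,\kappa_k(K)+(sS(K))^{k/2}\big).
  \end{align}
  The upper bound is Kunita's inequality \cite[Theorem 4.4.23]{Applebaum}, combined with the moments of the Gaussian part.
  The lower bound follows from the inequalities of Burkholder--Davis--Gundy and Doob,
  since $[X]_s^{k/2}\ge\sum_{u\le s}|\Delta X_u|^k$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Applebaum}
D.~Applebaum, \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed., Cambridge University Press, 2009.

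\bibitem{AMN}
E.~S. Asmolov, N.~K. Makashev and V.~I. Nosik,
Heat transfer between plane parallel plates in a gas of Maxwellian molecules,
\emph{Sov. Phys. Dokl.} \textbf{24} (1979), 892--894.

\bibitem{BahrEsseen}
B.~von Bahr and C.-G. Esseen,
Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$,
\emph{Ann. Math. Statist.} \textbf{36} (1965), 299--303.

\bibitem{BasLadMat}
F.~Bassetti, L.~Ladelli and D.~Matthes,
Central limit theorem for a class of one-dimensional kinetic equations,
\emph{Probab. Theory Related Fields} \textbf{150} (2011), 77--109.

\bibitem{BasMat}
F.~Bassetti and D.~Matthes,
Homogeneous kinetic equations for probabilistic linear collisions in multiple space dimensions,
arXiv preprint, May 2011.

\bibitem{BenKra}
E.~Ben-Naim and P.~L. Krapivsky, Multiscaling in inelastic collisions,
\emph{Phys. Rev. E} \textbf{61} (2000), R5--R8.

\bibitem{BertoinBook}
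J.~Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BertoinBurgers}
J.~Bertoin, The inviscid Burgers equation with Brownian initial velocity,
\emph{Comm. Math. Phys.} \textbf{193} (1998), 397--406.

\bibitem{BertoinCoal}
J.~Bertoin, Eternal additive coalescents and certain bridges with exchangeable increments,
\emph{Ann. Probab.} \textbf{29} (2001), 344--360.

\bibitem{BertoinSurvey}
J.~Bertoin, Some aspects of additive coalescents, arXiv:math/0304365.

\bibitem{BertoinLangevin}
J.~Bertoin, Reflecting a Langevin process at an absorbing boundary,
\emph{Ann. Probab.} \textbf{35} (2007), 2021--2037.

\bibitem{BurKot}
T.~W. Burkhardt and S.~N. Kotsev,
Equilibrium of a confined, randomly-accelerated, inelastic particle: Is there inelastic collapse?,
arXiv:cond-mat/0402628.

\bibitem{CarDuc}
L.~Carraro and J.~Duchon,
\'Equation de Burgers avec conditions initiales \`a accroissements ind\'ependants et homog\`enes,
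\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{15} (1998), 431--458.

\bibitem{ChaDuc}
M.-L. Chabanol and J.~Duchon, L\'evy solutions of a randomly forced Burgers equation, arXiv:0904.3397.

\bibitem{DurLig}
R.~Durrett and T.~M. Liggett, Fixed points of the smoothing transformation,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{64} (1983), 275--301.

\bibitem{Glicksberg}
I.~L. Glicksberg,
A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points,
\emph{Proc. Amer. Math. Soc.} \textbf{3} (1952), 170--174.

\bibitem{JamNotVel}
R.~D. James, A.~Nota and J.~J.~L. Vel\'azquez,
Self-similar profiles for homoenergetic solutions of the Boltzmann equation: particle velocity distribution and entropy,
\emph{Arch. Ration. Mech. Anal.} \textbf{231} (2019), 787--843.

\bibitem{Kac}
M.~Kac, Foundations of kinetic theory,
\emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol.~III, 1956, 171--197.

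\bibitem{Kallenberg}
O.~Kallenberg, Canonical representations and convergence criteria for processes with interchangeable increments,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{27} (1973), 23--36.

\bibitem{KDSB}
C.~S. Kim, J.~W. Dufty, A.~Santos and J.~J. Brey, Analysis of nonlinear transport in Couette flow,
\emph{Phys. Rev. A} \textbf{40} (1989), 7165.

\bibitem{McKean}
H.~P. McKean, Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas,
\emph{Arch. Rational Mech. Anal.} \textbf{21} (1966), 343--367.

\bibitem{MenPeg}
G.~Menon and R.~L. Pego, Universality classes in Burgers turbulence,
\emph{Comm. Math. Phys.} \textbf{273} (2007), 177--202.

\bibitem{Santos}
A.~Santos, Solutions of the moment hierarchy in the kinetic theory of Maxwell models, arXiv:0903.1054.

\bibitem{SBG}
A.~Santos, J.~J. Brey and V.~Garz\'o, Kinetic model for steady heat flow,
\emph{Phys. Rev. A} \textbf{34} (1986), 5047.

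\bibitem{SBKD}
A.~Santos, J.~J. Brey, C.~S. Kim and J.~W. Dufty, Velocity distribution for a gas with steady heat flow,
\emph{Phys. Rev. A} \textbf{39} (1989), 320.

\bibitem{SanErn}
A.~Santos and M.~H. Ernst,
Exact steady state solution of the Boltzmann equation: A driven 1-D inelastic Maxwell gas,
arXiv:cond-mat/0302285.

\bibitem{SanGarVeg}
A.~Santos, V.~Garz\'o and F.~Vega Reyes,
An exact solution of the inelastic Boltzmann equation for the Couette flow with uniform heat flux,
arXiv:0912.1836.

\end{thebibliography}

\end{document}
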